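\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Ques}{Question}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[A homological Zariski--Lipman theorem]
{Tangent sheaves of finite projective dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the Herzog--Vasconcelos conjecture for isolated singularities
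which are rigid or not Cohen--Macaulay, and for varieties smooth in
codimension two whose tangent sheaf satisfies Serre's condition $S_3$.
\end{abstract}


\section{Introduction}

In this paper, we study complex varieties whose tangent sheaf has
locally a finite free resolution. A conjecture of Herzog and Vasconcelos
(\cite{Her}, \cite{Vas}) predicts that such a tangent sheaf is locally
free. Its strong form, which contains the Zariski--Lipman conjecture
\cite{Lip}, predicts that the variety is smooth. Both are recalled in
section \ref{precise}. Our main result is the following.

\begin{Thm}[Geometric statement]\label{main.geom}
Let $X$ be a complex variety such that all the stalks of $T_X$ have
projective dimension at most $p$. If $X$ is smooth in codimension $p+2$,
then $X$ is smooth.
\end{Thm}

No condition is imposed on the type of the singularities, and no grading
is assumed. In the language of commutative algebra, the result says that
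only one finite value of the projective dimension is possible.

\begin{Thm}[Algebraic re-statement]\label{main.alg}
Let $R$ be a non-regular local ring of a complex variety, with regular
punctured spectrum. If $\Der_{\CC}(R)$ has finite projective dimension,
then $R$ is Gorenstein and this projective dimension is exactly
$\dim R-2$.
\end{Thm}

See Theorem \ref{main} for a finer version and Corollary \ref{cases} for
the cases of the conjecture which follow. We do \emph{not} prove the
whole conjecture. The extremal case allowed by Theorem \ref{main.alg} is
not treated here, and neither are special points lying on a component of
the singular locus of codimension two.

The case $p=0$ of Theorem \ref{main.geom} is the theorem of van
Straten--Steenbrink \cite{SS} for isolated singularities and of Flenner
\cite{Fle} in general. These are the closest earlier results. Freeness of
the tangent sheaf is also known to imply smoothness for graded rings
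\cite{Hoc}, for local complete intersections \cite{Kal} and for log
canonical varieties (\cite{Dru}, \cite{GK}). On the other hand, a recent
preprint \cite{OAI} constructs a singular normal surface with free
tangent sheaf. Thus $p+2$ cannot be replaced by $p+1$ in Theorem
\ref{main.geom}, at least for $p=0$. We do not use this example in any
proof. Much less has been known in positive projective dimension, where
the results we are aware of concern rings with an explicit structure, such
as quasi-homogeneous isolated complete intersections \cite{Her} and
affine semigroup rings \cite{MP}.

The argument of \cite{SS} and \cite{Fle} extends to a resolution the
$1$-forms dual to a basis of vector fields. If the tangent sheaf is not
free, there is no dual basis. What we extend instead is the identity
endomorphism of the tangent bundle, regarded as a $1$-form with values in
a perfect complex. This exhibits the logarithmic tangent bundle of the
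resolution as a direct summand of the pullback of $T_X$ (Theorem
\ref{summand}), from which freeness follows.

The same identity can also be regarded as the Liouville form of the
cotangent bundle. This gives a companion result, in which the length of a
resolution is replaced by the number of generators.

\begin{Thm}\label{generators}
Let $X$ be a normal complex variety of dimension $n$, and suppose that
the vector fields $\xi_1,\dots,\xi_\mu\in H^0(X,T_X)$ span the tangent
space at every smooth point. If $\Sing X$ has an irreducible component of
codimension $c$, then $\mu\geq n+c-2$.
\end{Thm}

For instance, the derivation module of a normal isolated singularity of
dimension $n$ needs at least $2n-2$ generators, whereas \cite{SS} gives
$n+1$ for $n\geq 3$.

The tools are classical: Steenbrink's vanishing theorem \cite{Ste},
Flenner's extension theorem and the lifting of vector fields to a
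functorial resolution. The idea of playing lifted vector fields against
extended forms is that of \cite{SS}, and the logarithmic tangent bundle of
a resolution is used in the same spirit in \cite{Dru} and \cite{GK}.


\section{Precise formulation of the conjecture}\label{precise}

A \emph{variety} is an integral separated scheme of finite type over
$\CC$, and its \emph{tangent sheaf} is
$T_X=\mathcal{H}om(\Omega^1_X,\cO_X)$. The stalk of $T_X$ at a point $x$,
not necessarily closed, is $\Der_{\CC}(\cO_{X,x})$. We say that $X$ is
\emph{smooth in codimension $k$} if $\Sing X$ has codimension greater
than $k$. We say that $T_X$ \emph{satisfies $S_3$} if
$\depth T_{X,x}\geq\min\{3,\dim\cO_{X,x}\}$ for all $x$.

\begin{Conj}[Herzog--Vasconcelos]\label{HV}
Let $R$ be a local ring of a variety. If $\Der_{\CC}(R)$ has finite
projective dimension over $R$, then it is free.
\end{Conj}

We use the following known facts about the free case.

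\begin{Thm}\label{free.case}
Let $X$ be a variety such that $T_X$ is locally free.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite{Lip})} $X$ is normal.
\item {\rm(\cite{Fle})} If $X$ is smooth in codimension two, then it is
smooth.
\item {\rm(\cite{Dru}, \cite{GK})} If $X$ is log canonical, then it is
smooth.
\end{enumerate}
\end{Thm}

For a normal variety $X$, we write $\pi\colon Y\to X$ for the functorial
log resolution. It is an isomorphism over the smooth locus, and
$E=\pi^{-1}(\Sing X)_{\rm red}$ is a simple normal crossing divisor. The
remaining results which we quote are these.

\begin{Thm}\label{tools}
Let $X$ be a normal variety of dimension $n$.
\begin{enumerate}[\rm(i)]
\item {\rm(\cite[Corollary 4.7]{GKK})} We have
$\pi_*T_Y(-\log E)=T_X$.
\item {\rm(\cite{Ste})} We have
$R^q\pi_*\bigl(\Omega^k_Y(\log E)(-E)\bigr)=0$ for $k+q>n$.
\item {\rm(\cite{Fle})} If $X$ is smooth in codimension two, then every
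regular $1$-form on the smooth locus of $X$ extends to a regular $1$-form
on $Y$.
\end{enumerate}
\end{Thm}

We can now state the result in its full form.

\begin{Thm}[Refined statement]\label{main}
Let $X$ be a variety of dimension $n$, and let $\eta$ be the generic point
of an irreducible component of $\Sing X$ of codimension $c$. Put
$R=\cO_{X,\eta}$ and $T=\Der_{\CC}(R)$, and assume that
$\pd_RT<\infty$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $R$ is normal and Gorenstein. In particular $c\geq 2$.
\item $\pd_RT=c-2$ and $\depth T=2$.
\item If $c\geq 3$, then the stalk at $\eta$ of
$R^1\pi_*\bigl(\Omega^{n-1}_Y(\log E)(-E)\bigr)$ is nonzero.
\end{enumerate}
\end{Thm}

\noindent
In (iii), the resolution is that of a normal neighborhood of $\eta$.

\begin{Cor}\label{cases}
Let $X$ be a singular variety. In each of the following cases, some stalk
of $T_X$ has infinite projective dimension.
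\begin{enumerate}[\rm(a)]
\item $X$ has an isolated singular point $x$ which is not
Cohen--Macaulay.
\item $\dim X\geq 3$ and $X$ has an isolated singular point $x$ which is
rigid, that is, $\Ext^1(\Omega^1_{X,x},\cO_{X,x})=0$.
\item $X$ is smooth in codimension two and $T_X$ satisfies $S_3$.
\item $X$ is log canonical and $T_X$ satisfies $S_3$.
\end{enumerate}
More precisely, this is so for the stalk at $x$ in {\rm(a)} and
{\rm(b)}, and for the stalk at every singular point in {\rm(c)} and
{\rm(d)}.
\end{Cor}

Thus Conjecture \ref{HV} holds in these cases, even in its strong form.
For local rings of dimension at most two, Conjecture \ref{HV} is immediate
from the Auslander--Buchsbaum formula, so it holds for rigid isolated
singularities of every dimension.


\section{Proof of the main theorems}

\subsection{Depth of logarithmic one-forms}\label{depth.sec}

Throughout this subsection and the next, $X$ is a \emph{normal} variety
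of dimension $n$, and $\eta$, $c$, $R$, $T$ are as in Theorem \ref{main}.
Let $\fm$ be the maximal ideal of $R$ and let
$U=\Spec R\setminus\{\fm\}$. As $\eta$ is the generic point of a
component of $\Sing X$, all the points of $U$ are smooth points of $X$.
Consider
$$
K=\bigl(R\pi_*\Omega^1_Y(\log E)\bigr)_\eta .
$$
This is a bounded complex of $R$-modules with finitely generated
cohomology, and its restriction to $U$ is the vector bundle
$\Omega^1_X|_U$. As usual, $\depth K$ is the least $i$ such that the
local hypercohomology $H^i_\fm(K)$ is nonzero.

\begin{Prop}\label{depth}
We have $\depth K\geq c-1$. If the stalk at $\eta$ of
$R^1\pi_*\bigl(\Omega^{n-1}_Y(\log E)(-E)\bigr)$ vanishes, then
$\depth K\geq c$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{depth}]
Put $\mathcal{G}=\Omega^{n-1}_Y(\log E)(-E)$. The wedge product identifies
$\mathcal{G}$ with $\mathcal{H}om(\Omega^1_Y(\log E),\omega_Y)$, so
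Grothendieck duality for $\pi$ gives
$$
R\mathcal{H}om\bigl(R\pi_*\Omega^1_Y(\log E),\omega_X^\bullet\bigr)
\simeq R\pi_*\mathcal{G}[n].
$$
The closure of $\eta$ has dimension $n-c$, so the normalized dualizing
complex of $R$ is $\omega_R^\bullet=\omega^\bullet_{X,\eta}[c-n]$. Hence
$$
R\Hom_R(K,\omega_R^\bullet)\simeq(R\pi_*\mathcal{G})_\eta[c].
$$
By local duality, $H^i_\fm(K)$ is the Matlis dual of
$$
\Ext_R^{-i}(K,\omega_R^\bullet)=(R^{c-i}\pi_*\mathcal{G})_\eta .
$$
This module vanishes for $c-i\geq 2$ by Theorem \ref{tools} (ii). The
additional hypothesis is its vanishing for $c-i=1$.
\end{proof}

\subsection{Extending the identity}\label{identity.sec}

Put $Y_R=Y\times_X\Spec R$, and write again $\pi\colon Y_R\to\Spec R$ for
the projection. The scheme $Y_R$ is integral, and we regard $U$ as a
dense open subset of it. Let $\cV$ be the restriction of $T_Y(-\log E)$ to
$Y_R$. Theorem \ref{tools} (i) gives a homomorphism
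$$
a\colon\pi^*T\longrightarrow\cV
$$
which is the identity over $U$. Here $\pi^*T$ is the ordinary pullback.
It is important that we do not divide it by its torsion.

\begin{Thm}[Splitting of the pulled back tangent sheaf]\label{summand}
Assume that $p=\pd_RT$ is finite and that $p+2\leq\depth K$. Then $a$ is
a split surjection, and $T$ is free.
\end{Thm}

\begin{proof}[Proof of Theorem \ref{summand}]
Choose a resolution $0\to F_p\to\dots\to F_0\to T\to 0$ by finitely
generated free modules. Then $T\otimes^L_RK$ is an iterated extension of
the complexes $F_j\otimes_RK[j]$ for $0\leq j\leq p$. We have
$$
H^1_\fm\bigl(F_j\otimes_RK[j]\bigr)=F_j\otimes_RH^{j+1}_\fm(K)=0,
$$
because $j+1\leq p+1<\depth K$. Hence $H^1_\fm(T\otimes^L_RK)=0$, and the
restriction map
\begin{equation}\label{restriction}
H^0(T\otimes^L_RK)\longrightarrow H^0(U,T_X\otimes\Omega^1_X)
=\Hom(T_X|_U,T_X|_U)
\end{equation}
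is surjective.

By flat base change $K=R\Gamma(Y_R,\cV^\vee)$, so the projection formula
identifies the source of \eqref{restriction} with
$$
H^0(Y_R,L\pi^*T\otimes\cV^\vee)=\Hom_{D(Y_R)}(\cV,L\pi^*T).
$$
Take a preimage of the identity and compose it with the natural map
$L\pi^*T\to\pi^*T$. We get a homomorphism of sheaves
$$
s\colon\cV\longrightarrow\pi^*T
$$
which is the identity over $U$. The endomorphism $a\circ s$ of the vector
bundle $\cV$ is the identity on a dense open subset of an integral
scheme, hence everywhere. This proves the first assertion.

Let $k=R/\fm$ and let $F$ be the closed fiber of $\pi$ with its reduced
structure. It is proper over $k$. It is geometrically connected because
$R$ is normal, and geometrically reduced because $k$ has characteristic
zero. Therefore $H^0(F,\cO_F)=k$. Since
$$
(\pi^*T)|_F=(T/\fm T)\otimes_k\cO_F ,
$$
the idempotent $(s\circ a)|_F$ is a matrix with entries in $k$. Its image
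is thus of the form $W\otimes_k\cO_F$ for a subspace $W\subset T/\fm T$,
and $a$ maps this image isomorphically onto $\cV|_F$. In particular
$\dim_kW=n$.

Lift a basis of $W$ to $\xi_1,\dots,\xi_n\in T$. The section
$a(\xi_1)\wedge\dots\wedge a(\xi_n)$ of $\det\cV$ has no zero on $F$. As
$\pi$ is proper and $R$ is local, every nonempty closed subset of $Y_R$
meets $F$, so this section has no zero at all. Hence
$\xi_1,\dots,\xi_n$ is a frame of $T_X|_U$. Finally, $R$ is normal of
dimension $c\geq 2$ and $T$ is reflexive, so
$$
T=H^0(U,T_X|_U)\simeq H^0(U,\cO_U)^{\oplus n}=R^{\oplus n}.
$$
This proves the second assertion.
\end{proof}

We now drop the normality assumption and put these results together.

\begin{proof}[Proof of Theorem \ref{main}]
Put $p=\pd_RT$. The Auslander--Buchsbaum formula reads
\begin{equation}\label{AB}
p=\depth R-\depth T .
\end{equation}
We first show that $R$ is normal. It is a domain and not a field, so
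$\depth R\geq 1$. Suppose that $\depth R=1$. As $T$ is torsion free,
\eqref{AB} shows that it is free, and Theorem \ref{free.case} (i), applied
near $\eta$, shows that $R$ is normal. A normal local ring of depth one
is regular, which contradicts $\eta\in\Sing X$. So $\depth R\geq 2$. As
the punctured spectrum is regular, $R$ is normal by Serre's criterion. We
replace $X$ by a normal neighborhood of $\eta$.

The module $T$ is a dual, so $\depth T\geq 2$, and \eqref{AB} gives
$p\leq c-2$. Suppose that $p\leq c-3$. Then $c\geq 3$, and
$p+2\leq c-1\leq\depth K$ by Proposition \ref{depth}. By Theorem
\ref{summand}, $T$ is free. After shrinking $X$ around $\eta$, the sheaf
$T_X$ is free and $\Sing X$ is the closure of $\eta$, which has
codimension at least three. This contradicts Theorem \ref{free.case} (ii).

Hence $p=c-2$. Now \eqref{AB} forces $\depth R=c$ and $\depth T=2$. This
proves (ii) and shows that $R$ is Cohen--Macaulay. Taking the determinant
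of a finite free resolution of $T$ over $U$, we see that $\omega_X|_U$ is
trivial. Therefore $\omega_R=H^0(U,\omega_X|_U)\simeq R$, and $R$ is
Gorenstein. This proves (i).

Finally, let $c\geq 3$ and suppose that the stalk in (iii) vanishes. Then
$p+2=c\leq\depth K$ by Proposition \ref{depth}. So $T$ is free by Theorem
\ref{summand}, contrary to $p=c-2\geq 1$.
\end{proof}

Theorem \ref{main.alg} is contained in Theorem \ref{main}. Theorem
\ref{main.geom} follows as well, since by (ii) every component of
$\Sing X$ would have codimension at most $p+2$.

\begin{proof}[Proof of Corollary \ref{cases}]
Case (a) follows from Theorem \ref{main} (i).

In case (b), put $R=\cO_{X,x}$ and suppose that $T=T_{X,x}$ has finite
projective dimension. By Theorem \ref{main}, we have
$\depth R=\dim X\geq 3$ and $\depth T=2$. Let $G_\bullet$ be a free
resolution of $\Omega^1_{X,x}$. Rigidity means that
$$
0\to T\to G_0^\vee\to G_1^\vee\to G_2^\vee
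$$
is exact. Thus $T$ is a third syzygy and $\depth T\geq 3$, a
contradiction.

In cases (c) and (d), suppose that the stalk of $T_X$ at some singular
point has finite projective dimension. A finite free resolution spreads
out, so after shrinking $X$ around that point we may assume that all the
stalks have finite projective dimension. By Theorem \ref{main} (ii) and
the condition $S_3$, every component of $\Sing X$ has codimension two, and
$T_X$ is free near its generic point. This contradicts the hypothesis in
case (c), and Theorem \ref{free.case} (iii) in case (d).
\end{proof}

\subsection{The Liouville form}\label{liouville.sec}

In this subsection no assumption is made on the projective dimension.

\begin{proof}[Proof of Theorem \ref{generators}]
After shrinking $X$, we may assume that $Z=\Sing X$ is irreducible of
codimension $c$. Suppose that $\mu\leq n+c-3$.

Let $P^\circ$ be the total space of the cotangent bundle of
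$X\setminus Z$, and let $\lambda$ be its Liouville $1$-form. Since the
$\xi_i$ span the tangent spaces, the map
$$
(x,\alpha)\longmapsto\bigl(x,\alpha(\xi_1),\dots,\alpha(\xi_\mu)\bigr)
$$
embeds $P^\circ$ as a closed subvariety of
$(X\setminus Z)\times\mathbb{A}^\mu$. Let $P$ be the normalization of its
closure in $X\times\mathbb{A}^\mu$. Then $\dim P=2n$, while
$P\setminus P^\circ$ is finite over $Z\times\mathbb{A}^\mu$, so that
$$
\dim(P\setminus P^\circ)\leq n-c+\mu\leq 2n-3 .
$$
Hence $P$ is smooth in codimension two, and $\lambda$ extends to the smooth
locus of $P$. By Theorem \ref{tools} (iii), it extends to a regular form
on a resolution $\tilde P\to P$.

Let $Q$ be the total space of $\Omega^1_Y(\log E)$, a smooth variety
containing $P^\circ$ as a dense open subset. By Theorem \ref{tools} (i),
each $\xi_i$ is a section of $T_Y(-\log E)$ and so defines a regular
function on $Q$. The above embedding therefore extends to a morphism
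$Q\to X\times\mathbb{A}^\mu$, which lifts to a birational morphism
$Q\to P$. As $\tilde P$ is proper over $P$, the rational map
$Q\dashrightarrow\tilde P$ is defined outside a subset of codimension two.
It follows that $\lambda$ is regular on $Q$.

However, $E$ is not empty. Near a smooth point of $E$, choose coordinates
$y_1,\dots,y_n$ on $Y$ with $E=\{y_1=0\}$. In the fiber coordinates
$u_1,\dots,u_n$ attached to the frame $dy_1/y_1,dy_2,\dots,dy_n$, we have
$$
\lambda=u_1\frac{dy_1}{y_1}+u_2\,dy_2+\dots+u_n\,dy_n ,
$$
which has a pole along $\{y_1=0\}$. This is a contradiction.
\end{proof}

\begin{Rem}
Let $S$ be the surface of \cite{OAI} and let
$X=S\times\mathbb{A}^{n-2}$. Then $c=2$ and $T_X$ is free of rank $n$. So
the situation described in Theorem \ref{main} occurs for $c=2$ in every
dimension, and the bound of Theorem \ref{generators} is attained there.
\end{Rem}


\section{For the future}

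We end with the questions which our argument leaves open.

\begin{Ques}
Is there a Gorenstein isolated singularity of dimension $n\geq 3$ whose
derivation module has projective dimension $n-2$?
\end{Ques}

By Theorem \ref{main}, a negative answer is equivalent to Conjecture
\ref{HV} for all isolated singularities. In this case the proof of Theorem
\ref{summand} meets exactly one obstruction, which lies in the kernel of
$$
F_{n-2}\otimes_RH^{n-1}_\fm(K)\longrightarrow
F_{n-3}\otimes_RH^{n-1}_\fm(K).
$$
For $n=2$, the corresponding obstruction must be nonzero on the surface
of \cite{OAI}.

\begin{Ques}
Suppose that $T_X$ has finite projective dimension and satisfies $S_3$.
Is it locally free, even if $X$ is singular in codimension two?
\end{Ques}

At a special point of such a singular locus, the identity need not extend
even over the punctured neighborhood, so the argument of subsection
\ref{identity.sec} does not start.

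\begin{Ques}
For $c\geq 3$, can the bound of Theorem \ref{generators} be improved to
$\mu\geq n+c-1$?
\end{Ques}

If $\mu=n+c-2$, the variety $P$ of subsection \ref{liouville.sec} may be
singular in codimension two, and Flenner's theorem no longer applies to
the Liouville form.


\end{document}
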